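\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ww}{w_{\max}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\btau}{\boldsymbol{\tau}}

\title{Packing Small Items into Many Bins via $\ell_0$-Proximity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \emph{Bin Packing} and \emph{Multiple Knapsack} with $k$ bins of arbitrary capacities, and measure running time by the number of items $n$ and the largest item size $\ww$. For two bins, Bin Packing is Subset Sum, whose dependence on $\ww$ was recently determined up to a factor $\ww^{o(1)}$. Those algorithms assume that each item has only two options, and so do not directly apply to more bins. We prove the following.
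\begin{itemize}
\item Bin Packing with $k\ge 3$ bins has a randomized algorithm running in time $O(n)+(k\log \ww)^{O(k)}\,\ww^{(5k-3)/4}$. The same bound holds for makespan minimization on $k$ uniformly related machines.
\item Multiple Knapsack with $k$ bins and arbitrary profits has a randomized algorithm running in time $O(n)+(k\log \ww)^{O(k)}\,\ww^{5k/4+2}$.
\end{itemize}
Under ETH the exponent must be $\Omega(k)$, and an exponent below $k-1$ would beat the textbook dynamic program. We get within a factor $5/4+O(1/k)$ of that barrier, but we do not reach it.

There are two steps. (1) An exchange argument extends $\ell_0$-proximity from one knapsack to any number of bins, losing only a factor polynomial in $k$. (2) Dealing out items of equal size cyclically makes the width of the dynamic programming table depend on the \emph{square root} of the $\ell_0$-distance.
\end{abstract}

\section{Introduction}

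An instance of \emph{Bin Packing} consists of $n$ items of sizes $w_1,\dots,w_n\in\Z^+$ and $k$ bins of capacities $c_1,\dots,c_k\in\Z^+$. The task is to place all items without overfilling a bin. In \emph{Multiple Knapsack}, item $j$ also has a profit $p_j\ge0$, items may be left out, and the packed profit is to be maximized. If $T$ is the largest capacity, textbook dynamic programming (DP) solves these problems in $O(nkT^{k-1})$ and $O(nkT^{k})$ time. Bringmann, Dürr, and Węgrzycki~\cite{BDW26} showed that a $2^{o(n)}T^{o(k)}$-time algorithm for Bin Packing would refute ETH.

When a bin holds many items, the largest size $\ww\le T$ is a much smaller parameter than $T$. For a single knapsack it is now well understood. Jin~\cite{Jin23} introduced $\ell_0$-proximity to attack two questions: whether 0-1 Knapsack is solvable in $\widetilde O(n+\ww^2)$ time, and whether Subset Sum is solvable in $\widetilde O(n+\ww)$ time. Bringmann~\cite{Bri24} and Jin~\cite{Jin24} answered the first. Jin and Mao~\cite{JM26} and Chen, Mao, and Zhang~\cite{CMZ26a} answered the second up to a factor $\ww^{o(1)}$. For fixed $k$, the corresponding questions are these.

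\begin{center}
\emph{Question 1: Is Bin Packing solvable in $O(n)+\ww^{k-1+o(1)}$ time?}

\emph{Question 2: Is Multiple Knapsack solvable in $O(n)+\ww^{k+O(1)}$ time?}
\end{center}

Since $\ww\le T$, any smaller exponent in Question~1 would improve on the textbook DP. The known approaches are as follows.

\paragraph*{Integer programming.}
Chen, Mao, and Zhang~\cite{CMZ26a,CMZ26b} solve integer programs with a constant number of equations and box constraints. This covers instances in which each item is allowed in only two bins. With three or more options, every item size needs an equation of its own, so their theorems do not directly apply. Hermelin and Shabtay~\cite{HS26} use programs with few constraints to obtain running times $\widetilde O(n+\ww^{O(1)})$ for a fixed number of machines.

\paragraph*{Balancing.}
For identical bins, the exchange argument of Mnich and Wiese~\cite{MW15}, as sharpened by Govzmann, Mnich, and Omlor~\cite{GMO23}, reduces the capacity to $O(\ww^3)$. The textbook DP then has exponent $3k+O(1)$. For either problem, we know of no earlier bound whose exponent has a leading constant below $2$.

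\subsection{Our contribution}

Let $d\le\ww$ be the number of distinct sizes, and assume $\ww\ge2$. Our algorithms never output an invalid packing. They fail with probability at most $(k\ww)^{-10}$.

\begin{theorem}\label{thm:bin}
For $k\ge3$, Bin Packing can be solved by a randomized algorithm in time
\[
O(n)+(k\log\ww)^{O(k)}\cdot\ww^{k}\cdot\min\{d,\sqrt{\ww}\}^{(k-3)/2}
\;\le\; O(n)+(k\log\ww)^{O(k)}\cdot\ww^{(5k-3)/4}.
\]
\end{theorem}

\begin{corollary}\label{cor:makespan}
Makespan minimization on $k\ge3$ identical or uniformly related machines, with processing times at most $\ww$, can be solved within the same time bound.
\end{corollary}

Allowing profits changes the exponent only by an additive constant.

\begin{theorem}\label{thm:knap}
Multiple Knapsack can be solved by a randomized algorithm in time
\[
O(n)+(k\log\ww)^{O(k)}\cdot d\,\ww^{k+1}\cdot\min\{d,\sqrt{\ww}\}^{k/2}
\;\le\; O(n)+(k\log\ww)^{O(k)}\cdot\ww^{5k/4+2}.
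\]
\end{theorem}

\paragraph*{What is not achieved.}
These results fall short of answering Questions 1 and 2. They lose a factor of up to $\ww^{1/4}$ per bin. Question~2 is answered only when $d=\ww^{o(1)}$. For two bins, or one knapsack, the algorithms cited above remain the right ones.

\subsection{Technical overview}

\paragraph*{Sending items home.}
Start from a greedy assignment whose loads are within $\ww$ of the capacities, and call the bin it gives to an item that item's \emph{home}. Take a solution that moves as few items as possible. Suppose that some items that went from bin $h$ to bin $g$ have the same total size as some items that entered $h$, from wherever. Swapping the two groups sends the first one home, and the second one was displaced anyway. So no such groups exist.

This is the condition behind the proximity bounds of~\cite{EW20,PRW21,Jin23}, and we obtain it without following cycles through several bins. Each bin therefore exchanges $O(k\ww)$ items, which have only $O(k\sqrt{\ww})$ distinct sizes.

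\paragraph*{Dealing instead of shuffling.}
If the items are processed in random order, the partial load changes stay within about $\ww\sqrt{\kappa}$ of zero, where $\kappa$ is the number of moved items. This observation was used for one knapsack in~\cite{HX24,BDP24,CLMZ24}. Here it gives a table of width $\ww^{3/2}$ per bin. Binary bundling with $\ell_0$-proximity, as in~\cite{Jin23}, gives the same width, because that width is linear in the number of distinct sizes.

We combine the two savings. Items with the same home and size are interchangeable, apart from their profits. After sorting them by profit, we may assume that those going to any one bin are consecutive. We deal them cyclically into piles, starting at a random pile. Each pile then receives its fair share of every consecutive segment up to an error of one item, and the errors are independent and have mean zero. The fluctuation is now the square root of the number of distinct sizes, which gives width $\ww^{5/4}$.

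\subsection{Further related works}

Chen, Lian, Mao, and Zhang~\cite{CLMZ24} obtained the exponent $5/4$ for Subset Sum when all sizes are distinct. Our bounds allow arbitrary multiplicities. Splitting multiplicities evenly between subproblems is also the basis of the algorithm of Jansen and Rohwedder~\cite{JR23} for unbounded integer programs.

A separate line of work lets $k$ be arbitrary and puts $d$ in the exponent. Running time $\ww^{O(d)}$ times a polynomial is known for uniformly related machines~\cite{Roh25} and for Multiple Knapsack~\cite{JOS26}.

\subsection{Paper organization}

Section~\ref{sec:prelim} lists the tools we use. Section~\ref{sec:prox} proves the proximity bound and analyzes the dealing procedure. Section~\ref{sec:bin} treats Bin Packing and makespan, and Section~\ref{sec:knap} treats Multiple Knapsack.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

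We write $[n]=\{1,\dots,n\}$. For a multiset $A$ of integers, $|A|$ counts elements with multiplicity, $\Sigma(A)$ is their sum, and $\supp(A)$ is the set of distinct elements. Two multisets are \emph{separated} if no non-empty sub-multiset of one has the same sum as a non-empty sub-multiset of the other. Two sets of items are separated if their multisets of sizes are. The total size of a set $I$ of items is $w(I)$.

We work on a word RAM whose words can hold the input numbers, their sums, and the addresses of the tables we build.

\subsection{Separated multisets}

\begin{lemma}[{\cite[Lemmas 3.2 and 3.4]{Jin23}}]\label{lem:jin}
There is an absolute constant $C\ge1$ with the following property. If $A$ and $B$ are separated multisets with elements in $[N]$ and $|\Sigma(A)-\Sigma(B)|<N$, then $|A|+|B|\le 2N$ and $|\supp(A)|\le C\sqrt N$.
\end{lemma}

The second bound adapts an argument of Erdős and Sárközy~\cite{ES90}, and uses a theorem of Conlon, Fox, and Pham~\cite{CFP21} on progressions in subset sums.

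\subsection{Concentration and sumsets}

\begin{lemma}[Bernstein's inequality]\label{lem:bern}
Let $Y_1,\dots,Y_t$ be independent, with mean zero, $|Y_i|\le M$, and total variance at most $v$. For every $\lambda>0$, we have $|\sum_i Y_i|\le\sqrt{2v\lambda}+M\lambda$ with probability at least $1-2e^{-\lambda}$.
\end{lemma}

The sumset of two subsets of $\{-R,\dots,R\}^m$ can be computed in $O(U\log U)$ time, where $U=(4R+1)^m$. To do so, encode the vectors in base $4R+1$ and apply the Fast Fourier Transform.

\section{Proximity for several bins}\label{sec:prox}

\subsection{The base assignment}\label{sec:base}

Let $c=c_1+\dots+c_k$. We first add \emph{padding} items of size $1$ and profit $0$, so that all bins can be filled exactly. Padding items are stored by their number only.

For Bin Packing, we reject if the total size exceeds $c$. Otherwise we pad the total size up to exactly $c$. We treat all profits as zero.

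For Multiple Knapsack, we add $c$ padding items. We also add a bin $0$ that holds the unpacked items, and set $c_0$ to the total size minus $c$. Statements about bin $0$ are to be ignored for Bin Packing.

An \emph{assignment} maps items to bins. It is \emph{exact} if every bin $h$ has load $c_h$. Its profit is the profit of the items outside bin $0$. Every packing extends to an exact assignment of the same profit, so it suffices to find an optimal exact assignment.

Order the items by non-increasing $p_j/w_j$, and let $P$ be the longest prefix with $w(P)\le c$. For Bin Packing, $P$ contains all items. The \emph{base assignment} $b$ puts the items outside $P$ in bin $0$. It lists $P$ in an arbitrary order, and for each $i\in[k]$ it fills bins $1,\dots,i$ together with the longest prefix of this list of total size at most $c_1+\dots+c_i$. Each of these prefixes, including $P$ itself, misses its bound by less than $\ww$. Hence
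\begin{equation}\label{eq:base}
|\load_h(b)-c_h|<\ww\qquad\text{for every bin $h$.}
\end{equation}
The set $P$ can be found by weighted median selection, so $b$ is computable in $O(n+k)$ time.

We call $b(j)$ the \emph{home} of item $j$. A \emph{class} consists of all items with a given home and a given size. There are at most $(k+1)(d+1)$ non-empty classes. We regard each class as a list. It is sorted by non-increasing profit if the home is $0$, and by non-decreasing profit otherwise.

\subsection{The exchange argument}

We need a form of Lemma~\ref{lem:jin} for multisets whose sums are not close.

\begin{lemma}\label{lem:unbalanced}
Let $A,B$ be separated multisets with elements in $[\ww]$. Suppose that $\Sigma(A)<r(\Sigma(B)+\ww)$ for an integer $r\ge1$. Then $|A|\le 3r\ww$ and $|\supp(A)|\le 2rC\sqrt{\ww}$.
\end{lemma}

\begin{proof}
For the first bound let $A_0=A$ and $q=2\ww+1$. For the second let $A_0=\supp(A)$ and $q=\lfloor C\sqrt{\ww}\rfloor+1$. In both cases it suffices to show that $|A_0|<rq$.

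Suppose otherwise, and let $A'$ consist of the $q$ smallest elements of $A_0$. Then
\[
\Sigma(A')\le\Sigma(A)/r<\Sigma(B)+\ww .
\]
Starting from the empty multiset $B'$, add elements of $B$ until $\Sigma(B')>\Sigma(A')-\ww$. By the last inequality this eventually holds. When it first holds, we also have $\Sigma(B')\le\Sigma(A')$. So $A'$ and $B'$ satisfy the hypothesis of Lemma~\ref{lem:jin}, and its conclusion contradicts the choice of $q$.
\end{proof}

An assignment $x$ \emph{moves} item $j$ if $x(j)\ne b(j)$. A moved item \emph{touches} the two bins $b(j)$ and $x(j)$. Set
\[
\kappa=9k\ww,\qquad \sigma=\min\{6kC\sqrt{\ww},\ (k+1)(d+1)\}.
\]

\begin{lemma}[Proximity]\label{lem:prox}
If an exact assignment exists, then there is an optimal exact assignment $x$ with the following properties.
\begin{enumerate}
\item[(a)] Each bin $i\in[k]$ is touched by at most $\kappa$ moved items, and these belong to at most $\sigma$ classes.
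\item[(b)] In each class, the moved items form an initial segment of length at most $\kappa$. The items moved to any one bin are consecutive.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the optimal exact assignments, let $x$ be one that moves the fewest items. For bins $h\ne g$ define
\[
M_{hg}=\{j: b(j)=h,\ x(j)=g\},\qquad \Out_h=\bigcup_{g\ne h}M_{hg},\qquad \In_h=\bigcup_{g\ne h}M_{gh}.
\]
Since $x$ is exact, \eqref{eq:base} gives
\begin{equation}\label{eq:inout}
|w(\In_h)-w(\Out_h)|<\ww .
\end{equation}

We claim that $M_{hg}$ and $\In_h$ are separated whenever $g\notin\{0,h\}$. Suppose that non-empty sets $X\subseteq M_{hg}$ and $Y\subseteq\In_h$ have equal total size. Put $X$ in bin $h$ and $Y$ in bin $g$. No load changes. The items of $X$ return home and those of $Y$ were already moved, so the number of moved items decreases.

It remains to check the profit. If $h\ne0$, then $X$ and $Y$ are packed both before and after the swap, and the profit is unchanged. If $h=0$, then the swap unpacks $X$ and packs $Y$. In this case $Y\subseteq P$ and $X\cap P=\emptyset$, so every item of $Y$ has a profit-to-size ratio at least that of every item of $X$. As $w(X)=w(Y)$, the profit does not decrease. Either way we contradict the choice of $x$, which proves the claim.

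For $g\notin\{0,h\}$, inequality \eqref{eq:inout} gives $w(M_{hg})<w(\In_h)+\ww$. By the claim and Lemma~\ref{lem:unbalanced} with $r=1$, the set $M_{hg}$ has at most $3\ww$ items, of at most $2C\sqrt{\ww}$ distinct sizes.

Next consider the items moved to bin $0$. Choose $g\in[k]$ maximizing $w(M_{0g})$. Then $w(\In_0)<k\,w(M_{0g})+\ww$ by \eqref{eq:inout}, and $\In_0$ is separated from $M_{0g}$. By Lemma~\ref{lem:unbalanced} with $r=k$, the set $\In_0$ has at most $3k\ww$ items, of at most $2kC\sqrt{\ww}$ distinct sizes.

The moved items that touch a bin $i\in[k]$ lie in $M_{i0}\subseteq\In_0$, or in one of at most $2k$ sets $M_{hg}$ with $g\ne0$. Within each of these sets the home is fixed, so distinct classes have distinct sizes. Adding up the bounds gives (a). We also have $|\Out_0|\le 3k\ww$, so no class has more than $\kappa$ moved items.

Finally, permute the values of $x$ inside each class. List the moved items first, in increasing order of their destination, followed by the unmoved items. This preserves all loads and property (a). It does not decrease the profit: a class with home $0$ now packs its most profitable items, and any other class leaves out its least profitable items. This gives (b).
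\end{proof}

Call the first $\kappa$ items of each class \emph{active}. By Lemma~\ref{lem:prox}, all other items can stay at home. There are $O(k^2d\ww)$ active items. Bucketing and linear-time selection find them, in sorted order, in $O(n+k^2\ww^2\log(k\ww))$ time.

\subsection{Dealing the items}\label{sec:deal}

Let $2^H$ be the least power of two that is at least $\kappa$. For each class, independently choose a uniform offset $o\in\{0,\dots,2^H-1\}$, and give its $q$-th active item the label $(o+q)\bmod 2^H$.

For $0\le\ell\le H$ and $0\le a<2^\ell$, the \emph{pile} $I_{\ell,a}$ consists of the active items whose label is congruent to $a$ modulo $2^\ell$. The piles form a binary tree. Its root $I_{0,0}$ contains all active items, and $I_{\ell,a}$ is the disjoint union of $I_{\ell+1,a}$ and $I_{\ell+1,a+2^\ell}$.

Fix an assignment $x$ as in Lemma~\ref{lem:prox}, independently of the offsets. Let $\be_1,\dots,\be_k$ be the unit vectors of $\Z^k$, and let $\be_0=\boldsymbol 0$. The \emph{displacement} of a set $I$ of active items is
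\[
\bv(I)=\sum_{j\in I}w_j\,(\be_{x(j)}-\be_{b(j)}).
\]
The displacement of the root is the known vector $\btau=(c_i-\load_i(b))_{i\in[k]}$. By \eqref{eq:base}, $\|\btau\|_\infty<\ww$.

Let $\lambda=\lceil C_0\ln(k\ww)\rceil$ for a sufficiently large constant $C_0$, and set
\[
V_\ell=\min\{\sigma,\ \kappa/2^\ell\},\qquad R_\ell=\lceil 5\lambda\ww\sqrt{V_\ell}\,\rceil,\qquad u=2(k+\lambda).
\]
Note that $V_\ell\ge1/2$ for all $\ell\le H$.

\begin{lemma}[Dealing]\label{lem:deal}
With probability at least $1-(k\ww)^{-20}$, both of the following hold.
\begin{enumerate}
\item[(a)] $\|\bv(I_{\ell,a})\|_\infty\le R_\ell$ for every pile $I_{\ell,a}$.
\item[(b)] Every leaf pile $I_{H,a}$ contains at most $u$ moved items.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a pile $I_{\ell,a}$ and a bin $i\in[k]$. Consider a class $K$ of items of size $s_K$, and let $z_K$ be the number of its moved items that touch $i$. If the home of $K$ is $i$, these are all its moved items. Otherwise they are its items moved to $i$. In both cases they are consecutive by Lemma~\ref{lem:prox}(b).

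Let $Z_K$ be the number of them in the pile. Their labels are consecutive modulo $2^\ell$, so $Z_K$ equals $\lfloor z_K/2^\ell\rfloor$ or $\lceil z_K/2^\ell\rceil$. Each label is uniform, so $Z_K$ has mean $z_K/2^\ell$. It follows that $Z_K$ differs from its mean by at most $1$, and has variance at most $\min\{1,z_K/2^\ell\}$.

The $i$-th coordinate of $\bv(I_{\ell,a})$ is $\sum_K\pm s_KZ_K$, with a minus sign exactly when the home of $K$ is $i$. The terms are independent, and their sum has mean $\tau_i/2^\ell$. By Lemma~\ref{lem:prox}(a), at most $\sigma$ of the $z_K$ are non-zero and $\sum_K z_K\le\kappa$. So the total variance is at most $\ww^2V_\ell$. By Lemma~\ref{lem:bern}, except with probability $2e^{-\lambda}$, this coordinate has absolute value at most
\[
\ww+\ww\sqrt{2V_\ell\lambda}+\ww\lambda\;\le\;3\lambda\ww\sqrt{2V_\ell}\;\le\;R_\ell .
\]

For (b), note that a leaf pile contains at most one item from each class, since $\kappa\le 2^H$. Its number of moved items is therefore a sum of independent indicator variables. Every moved item touches some bin in $[k]$, so there are at most $k\kappa$ moved items, and the mean of this sum is at most $k$. By Lemma~\ref{lem:bern}, except with probability $2e^{-\lambda}$, the sum is at most $k+\sqrt{2k\lambda}+\lambda\le u$.

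There are fewer than $4\kappa$ piles, and at most $k+1$ bad events for each. A union bound completes the proof.
\end{proof}

\section{Bin Packing}\label{sec:bin}

In this section there is no bin $0$, and the total size equals the total capacity. The last load is thus determined by the others. We drop the last coordinate of every vector and work in dimension $m=k-1\ge2$.

For a set $I$ of active items, let $D(I)$ be the set of all vectors $\sum_{j\in I}w_j(\be_{y(j)}-\be_{b(j)})$, where $y$ ranges over the maps from $I$ to $[k]$. If $\btau\in D(I_{0,0})$, then an exact assignment exists. We compute for every pile $I$ a set $S(I)$ such that
\begin{equation}\label{eq:inv}
S(I)\subseteq D(I)\ \text{ always},\qquad \bv(I)\in S(I)\ \text{ with high probability if $x$ exists}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bin}]
Compute the base assignment, the active items, and the piles as in Section~\ref{sec:prox}. When discussing the second condition of \eqref{eq:inv}, we assume that $x$ exists and that the conclusions of Lemma~\ref{lem:deal} hold.

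\paragraph*{Leaves.}
For a leaf pile $I$ we use color-coding, as in Bringmann's Subset Sum algorithm~\cite{Bri17}. Color its items independently and uniformly with $u^2$ colors. For each color, form the set consisting of $\boldsymbol 0$ and all vectors $w_j(\be_g-\be_{b(j)})$, where $j$ has that color and $g\in[k]$. Add these $u^2$ sets one after another. After each addition, discard the vectors outside $[-u\ww,u\ww]^m$. Repeat this with $\lambda$ independent colorings, and let $S(I)$ be the union of the results.

Each color moves at most one item, so $S(I)\subseteq D(I)$. The pile has at most $u$ moved items, and they receive distinct colors with probability at least $1/2$. In that event $\bv(I)$ is computed, because all of its partial sums lie in $[-u\ww,u\ww]^m$. Thus $\bv(I)\in S(I)$ with probability at least $1-2^{-\lambda}$.

\paragraph*{Inner piles.}
For $\ell=H-1,\dots,0$, set
\[
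S(I_{\ell,a})=\bigl(S(I_{\ell+1,a})+S(I_{\ell+1,a+2^\ell})\bigr)\cap[-R_\ell,R_\ell]^m .
\]
The two children are disjoint, so the first condition of \eqref{eq:inv} is preserved. Lemma~\ref{lem:deal}(a) shows that the second is preserved as well.

We accept if $\btau\in S(I_{0,0})$. A packing is recovered from the top down: at each sumset, scan one operand to split the current vector into two summands. By a union bound over the leaves and Lemma~\ref{lem:deal}, the failure probability is at most $(k\ww)^{-15}$ when $C_0$ is large enough.

\paragraph*{Running time.}
There are $2^H=O(k\ww)$ leaves. Each has at most $k\ww$ items and needs $\lambda u^2$ sumsets of radius $u\ww$. Together the leaves take $(k\lambda)^{O(k)}\ww^{m+1}$ time.

At level $\ell$ we compute $2^\ell$ sumsets, each of radius $(k\lambda)^{O(1)}\ww\sqrt{V_\ell}$. Since $m\ge2$,
\[
2^\ell\,V_\ell^{m/2}=(2^\ell V_\ell)\cdot V_\ell^{(m-2)/2}\le\kappa\,\sigma^{(m-2)/2}.
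\]
So each of the $H=O(\lambda)$ levels takes $(k\lambda)^{O(k)}\ww^{m+1}\sigma^{(m-2)/2}$ time. Substituting $m=k-1$ and $\sigma=O(k\min\{d,\sqrt{\ww}\})$ gives the stated bound. The preprocessing and the recovery of the packing also fit within it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:makespan}]
Let the machines have speeds $s_1,\dots,s_k$ with sum $s$, and let $W$ be the total processing time. Makespan $t$ is achievable exactly when the jobs fit into bins of capacities $\lfloor s_it\rfloor$. (The proof of Theorem~\ref{thm:bin} also allows capacity zero.)

The optimum is at least $W/s$. At $t=(W+2k\ww)/s$, the capacities add up to at least $W+k\ww$. Greedy packing then succeeds, because a job that fits nowhere would mean that more than $W$ has already been packed. The optimum has the form $z/s_i$ with $z\in\Z$, and at most $2k\ww+k$ such numbers lie between these two bounds. Binary search therefore needs $O(\log(k\ww))$ calls to Theorem~\ref{thm:bin}.

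We count the jobs of each size once, in $O(n+\ww)$ time. From these counts, each call can build its base assignment and its active items in $O(k^2\ww^2)$ time, without reading the input again. A union bound over the calls gives the claimed failure probability.
\end{proof}

\section{Multiple Knapsack}\label{sec:knap}

With profits we cannot use the Fast Fourier Transform. Instead we use the tree of piles to order the items for an ordinary DP. Here vectors have all $k$ coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:knap}]
List the leaf piles in depth-first order, and list the items of each leaf arbitrarily. Let $j_1,\dots,j_N$ be the resulting order of the active items, where $N=O(k^2d\ww)$. Every prefix of this order is a disjoint union of at most $H$ complete piles and a subset of one leaf. Under the conclusions of Lemma~\ref{lem:deal}, every prefix therefore has displacement in the box
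\[
B=\{-R,\dots,R\}^k,\qquad\text{where } R=HR_0+u\ww=(k\lambda)^{O(1)}\,\ww\sqrt{\sigma}.
\]

Let $f_0(\boldsymbol 0)=0$, and let $f_0$ be $-\infty$ elsewhere. For $t=1,\dots,N$ and $\boldsymbol y\in B$, write $j=j_t$ and compute
\[
f_t(\boldsymbol y)=\max_{g\in\{0,\dots,k\}}\Bigl(f_{t-1}\bigl(\boldsymbol y-w_j(\be_g-\be_{b(j)})\bigr)+p_j\cdot\mathbf 1[g\ne0]\Bigr).
\]
Values outside $B$ are taken to be $-\infty$.

Every finite value $f_N(\btau)$ comes from an assignment of the active items that becomes exact when the inactive items are left at home. Under the conclusions of Lemma~\ref{lem:deal}, all prefixes of $x$ stay in $B$, so $x$ is among the assignments considered. In that event, backtracking from $f_N(\btau)$ yields an optimal exact assignment. We output it after deleting the padding items. If $f_N(\btau)=-\infty$, we report failure.

The DP takes $k^{O(1)}N(2R+1)^k=(k\lambda)^{O(k)}\,d\,\ww^{k+1}\sigma^{k/2}$ time. This is the stated bound.
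\end{proof}

\end{document}
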